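\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{\text{\normalfont dd}^c}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[]{A short construction of equilibrium measures on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vu's theorem on the existence and regularity of the
equilibrium measure of a meromorphic self-map with dominant topological degree
on an arbitrary compact complex manifold. The measure is obtained as a limit of
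measures with bounded densities, and the convergence is uniform on
$\omega$-plurisubharmonic functions. The only analytic estimate needed comes from
the compactness of subharmonic functions. The same estimate gives exponential
mixing, for H\"older and also for quasi-plurisubharmonic observables.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32H50, 32U05, 37F80.

\section{Introduction}

Throughout the paper, $(X,\omega)$ is a connected compact Hermitian manifold of
dimension $k$, and $f$ is a dominant meromorphic map from $X$ to itself. The
\emph{dynamical degrees} of $f$ are the numbers
$$d_q:=\limsup_{n\to\infty}\Big(\int_X (f^n)^*\omega^q\wedge\omega^{k-q}\Big)^{1/n},
\qquad 0\le q\le k.$$
They do not depend on $\omega$, and $d_k$ counts the preimages of a generic point.
We are interested in the case $d_k>d_{k-1}$.

A function is \emph{quasi-p.s.h.} if, near each point, it differs by a smooth
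function from a plurisubharmonic (p.s.h.) function which is not identically
$-\infty$. We write $\PSH(\omega)$ for the set of quasi-p.s.h.\ functions $\varphi$
on $X$ with $\ddc\varphi+\omega\ge0$, and $\PSH_0(\omega)$ for the subset where
$\sup_X\varphi=0$. Both sets carry the distance of $L^1(X)$. Following
\cite{DS_tm}, we call a measure $\mu$ \emph{PC} if it integrates all
quasi-p.s.h.\ functions and if $\langle\mu,\varphi_j\rangle\to\langle\mu,\varphi\rangle$
whenever $\varphi_j,\varphi$ are quasi-p.s.h., $\varphi_j\to\varphi$ in $L^1(X)$, and
the currents $\ddc\varphi_j$ are bounded below by one smooth form. Any smooth real
$(1,1)$-form is dominated by a multiple of $\omega$. So $\mu$ is PC exactly when
$\varphi\mapsto\langle\mu,\varphi\rangle$ is finite and continuous on $\PSH(\omega)$.

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Vu]\label{th_main}
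Suppose that $d_k>d_{k-1}$. Then there is a probability measure $\mu_f$ on $X$ with
the following properties.

$(i)$ For every complex measure $\nu$ with $L^1$ density and $\nu(X)=1$, the measures
$d_k^{-n}(f^n)^*\nu$ converge weakly to $\mu_f$.

$(ii)$ The measure $\mu_f$ is PC.

$(iii)$ If $f$ is holomorphic, then $\varphi\mapsto\langle\mu_f,\varphi\rangle$ is
H\"older continuous on $\PSH_0(\omega)$, for every Hermitian metric $\omega$.

$(iv)$ Proper analytic subsets of $X$ are $\mu_f$-null, and $f^*\mu_f=d_k\mu_f$. The
measure $\mu_f$ is invariant and its entropy is at least $\log d_k$.
\end{theorem}

This is \cite[Theorem 1.1]{Vu}, except that the density of $\nu$ is taken there in
$L^{2k+1}$. One calls $\mu_f$ the \emph{equilibrium measure} of $f$.

On projective spaces the construction of $\mu_f$ goes back to Forn\ae ss--Sibony
\cite{FS} and Russakovskii--Shiffman \cite{RS}. Guedj \cite{Guedj} treated projective
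manifolds and proved that $\mu_f$ integrates quasi-p.s.h.\ functions. On K\"ahler
manifolds, Dinh--Sibony \cite{DS_tm} obtained the PC property, and Dinh--Wu \cite{DW}
later made it quantitative. These works use the K\"ahler hypothesis through
cohomology. To our knowledge, the only earlier proof of Theorem \ref{th_main} without
that hypothesis is the one in \cite{Vu}. It constructs local potentials of closed
currents of order $0$, with $L^{1+1/(2k)}$ estimates, by means of the homotopy and
Koppelman formulas. It then develops a compactness theory for the space of weakly
d.s.h.\ functions and studies the continuity of $f_*$ on that space. It also relies on
Gauduchon metrics and on resolution of singularities.

None of these tools appears below. We produce probability measures $\mu_n$ with
\emph{bounded densities} such that, for some constants $C$ and $\theta<1$,
\begin{equation}\label{eq_intro}
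|\langle\mu_f-\mu_n,\varphi\rangle|\le C\theta^n
\qquad\text{for all } \varphi\in\PSH(\omega).
\end{equation}
The PC property then says only that a uniform limit of continuous functions is
continuous, and the H\"older continuity is obtained by choosing $n$. We take
$\mu_n=d_k^{-n}(f^n)^*\nu_n$, where $\nu_n$ is the normalized volume of a compact set
which avoids the bad values of $f^n$. Guedj's construction already starts from a
measure supported away from the critical values of $f$. Our point is to let this
measure change with $n$, so that the singularities of the iterates are never met. The
estimate behind \eqref{eq_intro} is Lemma \ref{le_osc}. It is a one-sided $L^1$
counterpart of \cite[Lemma 2.3]{Vu} and is likewise proved by contradiction, but it
needs only the Laplacian. Pushing test functions forward and summing a geometric
series is the method of \cite{DS_tm,DS_decay}.

Besides basic facts on analytic sets and subharmonic functions, the proof of
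Theorem \ref{th_main} quotes one result, which is also used in \cite{Vu}. It is the
regularization theorem of B\l ocki--Ko\l odziej \cite{BK}: \emph{on a compact
Hermitian manifold $(X,\omega)$, every function in $\PSH(\omega)$ is the pointwise
limit of a decreasing sequence of smooth functions in $\PSH(\omega)$.}

The statistical properties of $\mu_f$ follow with little extra work. Put
$$I_n(\psi,\varphi):=\big|\langle\mu_f,(\psi\circ f^n)\varphi\rangle
-\langle\mu_f,\psi\rangle\langle\mu_f,\varphi\rangle\big|.$$

\begin{theorem}\label{th_mixing}
Suppose that $d_{k-1}/d_k<\theta<1$ and $0<\alpha\le1$. There is a constant $c$ such
that, for all $n\ge0$ and $\psi\in L^\infty(\mu_f)$,

$(i)$ $I_n(\psi,\varphi)\le c\,\|\psi\|_\infty\,\theta^n$ if $\varphi\in\PSH(\omega)$;

$(ii)$ $I_n(\psi,\varphi)\le c\,\|\psi\|_\infty\|\varphi\|_{C^\alpha}\,\theta^{n\alpha/2}$
if $\varphi\in C^\alpha(X)$.

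\noindent
Moreover, $\mu_f$ is K-mixing. Let $\varphi$ be a real H\"older function with
$\langle\mu_f,\varphi\rangle=0$ which is not of the form $\psi\circ f-\psi$ with
$\psi\in L^2(\mu_f)$. Then $n^{-1/2}\sum_{j<n}\varphi\circ f^j$ converges in law,
with respect to $\mu_f$, to a centered Gaussian variable of positive variance.
\end{theorem}

Apart from $(i)$, this is \cite[Theorem 1.2]{Vu}, whose proof uses a class of Sobolev
test functions modeled on \cite{DS_decay}. Assertion $(i)$ extends to all compact
complex manifolds the K\"ahler estimate of \cite{DS_tm}.

Section \ref{sec_measure} contains the proof of Theorem \ref{th_main}, and Section
\ref{sec_mixing} that of Theorem \ref{th_mixing}. For examples of maps to which the
theorems apply, see \cite[Section 4]{Vu}.

\section{Maps with $d_k>d_{k-1}$}\label{sec_measure}

We scale $\omega$ so that $\lambda:=\omega^k$ is a probability measure, and $L^1$
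means $L^1(\lambda)$. The mass of a positive $(1,1)$-current $T$ is
$\|T\|:=\int_XT\wedge\omega^{k-1}$. If a measure $\nu$ has a bounded density with
respect to $\lambda$, then $\|\nu\|_\infty$ is the $L^\infty$ norm of this density.
Put $d:=d_k$ and fix $\theta$ with $d_{k-1}/d<\theta<1$. The constants implicit in
$\lesssim$ depend only on $X,\omega,f,\theta$.

We begin with an inequality which does not involve $f$. The current $T$ in it need
not be closed.

\begin{lemma}\label{le_osc}
Let $u\in L^1$ be real-valued and let $T$ be a positive $(1,1)$-current on $X$ such
that $\ddc u+T\ge0$. Then $\|u-\langle\lambda,u\rangle\|_{L^1}\lesssim\|T\|$.
\end{lemma}

\begin{proof}
Otherwise there are such pairs $(u_j,T_j)$ with $\langle\lambda,u_j\rangle=0$,
$\|u_j\|_{L^1}=1$ and $\|T_j\|\to0$. Let $B$ be a ball relatively compact in a chart.
Taking the Euclidean trace of $\ddc u_j+T_j\ge0$ gives $\Delta u_j+\tau_j\ge0$ on $B$,
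where the $\tau_j$ are positive measures on $B$ whose masses tend to $0$. Let $p_j$ be
the convolution of $\tau_j$ with the fundamental solution of $\Delta$. This kernel is
locally integrable, so $p_j\to0$ in $L^1(B)$.

The functions $u_j+p_j$ agree almost everywhere with subharmonic functions, and they
are bounded in $L^1(B)$. Such a sequence has a subsequence converging in
$L^1_{\rm loc}(B)$, see \cite[Theorems 4.1.8 and 4.1.9]{Hormander}. Covering $X$ by
finitely many balls, we find a subsequence of $(u_j)$ which converges in $L^1$ to some
$u$. We have $\ddc u\ge0$, so $u$ is constant by the maximum principle. This is
incompatible with $\langle\lambda,u\rangle=0$ and $\|u\|_{L^1}=1$.
\end{proof}

Choose dense Zariski open sets $\Omega',\Omega\subset X$ such that $f:\Omega'\to\Omega$
is a holomorphic unramified covering of degree $d$. Preimages under $f$ are always
taken in $\Omega'$. Put
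$$\Omega_0:=X,\qquad \Omega_{n+1}:=\{x\in\Omega:\ f^{-1}(x)\subset\Omega_n\}.$$
If $\pi_1,\pi_2$ are the projections from the graph of $f$, then
$X\setminus\Omega_{n+1}$ is the union of $X\setminus\Omega$ and
$\pi_2(\pi_1^{-1}(X\setminus\Omega_n))$. By Remmert's theorem and induction, it is a
proper analytic subset of $X$. Near each point of $\Omega_n$, the map $f^n$ has $d^n$
holomorphic inverse branches.

For a function or form $\Phi$ on $\Omega_n$, and a measure $\nu$ without mass on
$X\setminus\Omega$, put
$$\Lambda\Phi:=d^{-1}f_*\Phi=d^{-1}\sum_{j=1}^dg_j^*\Phi\quad\text{on }\Omega_{n+1},
\qquad L\nu:=d^{-1}f^*\nu,$$
where $g_1,\dots,g_d$ are the local inverse branches of $f$. By definition,
$\langle L\nu,\varphi\rangle=\langle\nu,\Lambda\varphi\rangle$. The operator $L$
preserves positivity and total mass, and it does not increase the total variation.
We have $L^n(h\lambda)=d^{-n}(h\circ f^n)(f^n)^*\lambda$. If $K\subset\Omega_n$ is
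compact, then $f^{-n}(K)$ is compact and $(f^n)^*\lambda$ is smooth near it. So there
is a constant $c(K,n)$ such that
\begin{equation}\label{eq_bounded}
\|L^n\nu\|_\infty\le c(K,n)\|\nu\|_\infty\quad\text{if $\nu$ is supported in $K$.}
\end{equation}

The form $T_n:=\Lambda^n\omega$ is smooth and positive on $\Omega_n$. A change of
variables gives
\begin{equation}\label{eq_mass}
\int_{\Omega_n}T_n\wedge\omega^{k-1}
=d^{-n}\int_X\omega\wedge(f^n)^*\omega^{k-1}\lesssim\theta^n.
\end{equation}
Indeed, each integral is finite because the graph of $f^n$ has finite volume, and the
bound for large $n$ follows from $d_{k-1}<\theta d$. Thus $T_n$ is a positive current
on $X$ with $L^1$ coefficients.

\begin{definition}
Let $\Pc_n$ be the set of bounded continuous functions $u:\Omega_n\to\R$ such that
$\ddc u+T_n\ge0$ on $\Omega_n$.
\end{definition}

The set $\Pc_0$ contains the smooth functions of $\PSH(\omega)$. Since the $g_j$ are
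holomorphic, we have $\Lambda\Pc_n\subset\Pc_{n+1}$. We will also use the following
standard fact. If $T$ is a continuous positive $(1,1)$-form on an open set, $u$ is a
continuous function there and $a\in\R$, then
\begin{equation}\label{eq_max}
\ddc u+T\ge0\quad\Longrightarrow\quad\ddc\max(u,a)+T\ge0.
\end{equation}
To see this, let $\delta>0$. Near any point there is a quadratic polynomial $q$ with
$T\le\ddc q\le T+\delta\omega$. Then $\max(u,a)+q=\max(u+q,a+q)$ is p.s.h., and we let
$\delta\to0$.

\begin{lemma}\label{le_decay}
For $u\in\Pc_m$ we have $\|u-\langle\lambda,u\rangle\|_{L^1}\lesssim\theta^m$.
Consequently, if $\sigma$ is a complex measure with bounded density and $\sigma(X)=0$,
then
\begin{equation}\label{eq_decay}
|\langle L^n\sigma,u\rangle|\lesssim\|\sigma\|_\infty\,\theta^{m+n}
\qquad\text{for all } u\in\Pc_m \text{ and } m,n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
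For the first assertion, by Lemma \ref{le_osc} and \eqref{eq_mass}, it suffices to
check that $\ddc u+T_m\ge0$ on all of $X$. Locally, $X\setminus\Omega_m$ lies in the
zero set of a holomorphic function $h\not\equiv0$. Take $M>\sup|u|$ and put
$$u_\delta:=\max(u+\delta\log|h|,-M),\qquad\delta>0.$$
We have $\ddc u_\delta+T_m\ge0$ on $\{h\ne0\}$ by \eqref{eq_max}. The same inequality
holds near $\{h=0\}$, because $u_\delta$ is constant there. Since $u_\delta\to u$ in
$L^1_{\rm loc}$ as $\delta\to0$, the inequality passes to $u$.

For \eqref{eq_decay}, note that $v:=\Lambda^nu$ belongs to $\Pc_{m+n}$ and that
$\langle L^n\sigma,u\rangle=\langle\sigma,v-\langle\lambda,v\rangle\rangle$.
\end{proof}

We now define the approximating measures. Fix a compact set $K\subset\Omega$ with
$\lambda(K)>1/2$. As $\lambda(\Omega_n)=1$, there is for each $n\ge1$ a compact set
$K_n\subset K\cap\Omega_n$ with $\lambda(K_n)>1/2$. Put $K_0:=X$ and
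$$\nu_n:=\frac{\mathbf 1_{K_n}\lambda}{\lambda(K_n)},\qquad\mu_n:=L^n\nu_n.$$
These are probability measures, with $\mu_0=\lambda$ and $\|\nu_n\|_\infty\le2$.

\begin{proposition}\label{pro_cauchy}
Each $\mu_n$ has a bounded density, and
$$|\langle\mu_{n+1}-\mu_n,u\rangle|\lesssim\theta^{m+n}
\qquad\text{for all } u\in\Pc_m \text{ and } m,n\ge0.$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq_bounded}, since $K_n\subset\Omega_n$. Next,
write $\mu_{n+1}-\mu_n=L^n\sigma_n$ with $\sigma_n:=L\nu_{n+1}-\nu_n$. We have
$\sigma_n(X)=0$. Since $K_{n+1}\subset K$, we also have
$\|\sigma_n\|_\infty\le2c(K,1)+2$, a bound independent of $n$. Now apply
\eqref{eq_decay}.
\end{proof}

Only the case $m=0$ of this proposition is needed in the present section.

\begin{proof}[End of the proof of Theorem \ref{th_main}]
$(i)$ Every smooth real function is a multiple of a function in $\Pc_0$. By
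Proposition \ref{pro_cauchy}, the probability measures $\mu_n$ therefore converge
weakly to a probability measure $\mu$, and
\begin{equation}\label{eq_uniform}
|\langle\mu-\mu_n,\varphi\rangle|\le C\theta^n
\end{equation}
for all smooth $\varphi\in\PSH(\omega)$, with $C$ independent of $n$ and $\varphi$.

Let $\nu$ be a complex measure with $\nu(X)=1$. If its density is bounded, then
\eqref{eq_decay} shows that $L^n\nu-\mu_n=L^n(\nu-\nu_n)$ tends to $0$ on smooth
functions. Since the total variations are bounded, $L^n\nu\to\mu$ weakly. If the
density is only in $L^1$, then $\nu$ is a limit in total variation of measures of total
mass $1$ with bounded densities. As $L$ does not increase the total variation, we get
again $L^n\nu\to\mu$. In particular, $\mu_f:=\mu$ does not depend on $\omega$ or on
the other choices made above.

\smallskip
$(ii)$ Let $\varphi\in\PSH(\omega)$. By \cite{BK}, it is the decreasing limit of smooth
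functions $\varphi_j\in\PSH(\omega)$. The number $\langle\mu_n,\varphi\rangle$ is
finite because $\mu_n$ has a bounded density. Apply \eqref{eq_uniform} to $\varphi_j$
and use monotone convergence. We find that $\varphi$ is $\mu$-integrable and satisfies
\eqref{eq_uniform}. Hence, for $\varphi,\psi\in\PSH(\omega)$ and $n\ge0$,
\begin{equation}\label{eq_modulus}
|\langle\mu,\varphi-\psi\rangle|\le\|\mu_n\|_\infty\|\varphi-\psi\|_{L^1}+2C\theta^n.
\end{equation}
Letting first $\psi\to\varphi$ in $L^1$ and then $n\to\infty$ shows that $\mu$ is PC.

\smallskip
$(iii)$ If $f$ is holomorphic, then $L\lambda\le A\lambda$ for some $A\ge1$, and so
$\|\mu_n\|_\infty\le2A^n$. We optimize in $n$ in the usual way, as in \cite{DS_book}.
Put $t:=\|\varphi-\psi\|_{L^1}$ and $\beta:=\log(1/\theta)/\log(A/\theta)$. If
$0<t\le1$, choose $n\ge0$ with $(\theta/A)^{n+1}<t\le(\theta/A)^n$. Then
$A^nt\le\theta^n\le\theta^{-1}t^\beta$, and \eqref{eq_modulus} gives
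$$|\langle\mu,\varphi-\psi\rangle|\lesssim t^\beta.$$
For $t>1$, take $n=0$ and recall that $\PSH_0(\omega)$ is bounded in $L^1$. The metric
$\omega$ was arbitrary up to a constant factor, so $(iii)$ is proved.

\smallskip
$(iv)$ By $(ii)$ and Lemma \ref{le_analytic} below, proper analytic sets are
$\mu$-null. So $L\mu$ is defined. If $\varphi$ is continuous on $X$, then
$\Lambda\varphi$ is bounded, and it is continuous outside the closed $\mu$-null set
$X\setminus\Omega$. Since the positive measures $L^n\lambda$ converge to $\mu$,
$$\langle L\mu,\varphi\rangle=\langle\mu,\Lambda\varphi\rangle
=\lim_{n\to\infty}\langle L^n\lambda,\Lambda\varphi\rangle
=\lim_{n\to\infty}\langle L^{n+1}\lambda,\varphi\rangle=\langle\mu,\varphi\rangle.$$
This is the identity $f^*\mu=d\mu$.

The entropy bound is a case of the Rokhlin--Parry inequality \cite{Parry} which can be
checked directly. Cut $\Omega$ into countably many Borel sets over which the covering
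is trivial, and number the sheets over each of them. This gives a Borel partition
$A_1,\dots,A_d$ of $\Omega'$ such that $f$ maps each $A_j$ bijectively onto $\Omega$.
For a Borel set $E$, we have $\Lambda\mathbf 1_{A_j\cap f^{-1}(E)}=d^{-1}\mathbf 1_E$ on
$\Omega$. Hence
$$\mu\big(A_j\cap f^{-1}(E)\big)=d^{-1}\mu(E).$$
Summing over $j$ shows that $\mu$ is invariant. Iterating shows that each of the $d^n$
sets $A_{j_0}\cap f^{-1}(A_{j_1})\cap\dots\cap f^{-(n-1)}(A_{j_{n-1}})$ has measure
$d^{-n}$. So the entropy of $f$ with respect to this partition is $\log d$, and the
entropy of $\mu$ is at least $\log d$.
\end{proof}

It remains to supply the lemma used in $(iv)$. It is well known, see
\cite[Lemma 2.1]{DP}. We include a proof which glues the local functions by a maximum.

\begin{lemma}\label{le_analytic}
For every proper analytic subset $Z$ of $X$, there is a quasi-p.s.h.\ function $\rho$
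on $X$ such that $Z=\{\rho=-\infty\}$.
\end{lemma}

\begin{proof}
The ideal sheaf of $Z$ is coherent. So $X$ has a finite open cover $(U_j)$ such that,
near $\overline U_j$, this sheaf is generated by the components of a holomorphic map
$h_j$ with values in some $\C^N$. The p.s.h.\ function $v_j:=\log\|h_j\|$ equals
$-\infty$ exactly on $Z$. Locally, each system of generators is a holomorphic linear
combination of any other. Hence there is $M>0$ such that $v_j\le v_i+M$ on
$U_i\cap U_j$ for all $i,j$. Choose smooth functions $\chi_j\ge0$, compactly supported
in $U_j$, such that $\max_j\chi_j>M$ everywhere. Put
$$\rho(x):=\max\{v_j(x)+\chi_j(x):\ x\in U_j\}.$$
Given $x\in X$, take $i$ with $\chi_i(x)>M$. If $x\in\partial U_j$, then
$v_j+\chi_j=v_j\le v_i+\chi_i$ at the points of $U_j$ near $x$. So, near $x$, only the
indices $j$ with $x\in U_j$ matter. Thus $\rho$ is locally the maximum of finitely many
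quasi-p.s.h.\ functions, and it is quasi-p.s.h.
\end{proof}

\section{The sets $\Pc_m$ and mixing}\label{sec_mixing}

We keep the notation of Section \ref{sec_measure}. By \eqref{eq_max}, the set $\Pc_m$
is stable under $u\mapsto u^+:=\max(u,0)$. This allows us to replace $\lambda$ by $\mu$
in Lemma \ref{le_decay}. Positive parts are used for the same purpose in
\cite{DS_tm,DS_decay,Vu}.

\begin{lemma}\label{le_mu}
For $u\in\Pc_m$ we have $\|u-\langle\mu,u\rangle\|_{L^1(\mu)}\lesssim\theta^m$.
\end{lemma}

\begin{proof}
Any $v\in\Pc_m$ is bounded, and it is continuous outside a closed $\mu$-null set. So
$\langle\mu_n,v\rangle\to\langle\mu,v\rangle$. Summing the estimates of Proposition
\ref{pro_cauchy} over $n\ge0$ gives
\begin{equation}\label{eq_compare}
|\langle\mu-\lambda,v\rangle|\lesssim\theta^m.
\end{equation}
We may assume that $\langle\mu,u\rangle=0$. Then \eqref{eq_compare} with $v=u$ gives
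$|\langle\lambda,u\rangle|\lesssim\theta^m$, and Lemma \ref{le_decay} gives
$\|u\|_{L^1}\lesssim\theta^m$. Finally, \eqref{eq_compare} with $v=u^+$ yields
$$\|u\|_{L^1(\mu)}=2\langle\mu,u^+\rangle\lesssim\|u\|_{L^1}+\theta^m\lesssim\theta^m.
\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_mixing}]
Since $L\mu=\mu$ and $|\Lambda\varphi|^p\le\Lambda(|\varphi|^p)$, the operator $\Lambda$
has norm at most $1$ on $L^p(\mu)$ for $p=1,2$. Moreover,
$\langle\mu,(\psi\circ f^n)\varphi\rangle=\langle\mu,\psi\Lambda^n\varphi\rangle$. Put
$R_n\varphi:=\Lambda^n\varphi-\langle\mu,\varphi\rangle$. Then
$$I_n(\psi,\varphi)=|\langle\mu,\psi R_n\varphi\rangle|
\le\|\psi\|_\infty\|R_n\varphi\|_{L^1(\mu)}.$$

For smooth $\varphi\in\PSH(\omega)$, Lemma \ref{le_mu} applied to
$\Lambda^n\varphi\in\Pc_n$ gives $\|R_n\varphi\|_{L^1(\mu)}\lesssim\theta^n$. By
\cite{BK} and monotone convergence, every $\varphi\in\PSH(\omega)$ is a limit in
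$L^1(\mu)$ of such functions. So the bound holds for all $\varphi\in\PSH(\omega)$,
which proves $(i)$.

By linearity, $\|R_n\varphi\|_{L^1(\mu)}\lesssim\theta^n\|\varphi\|_{C^2}$ for all
smooth $\varphi$. Let now $\|\varphi\|_{C^\alpha}\le1$ and $0<s\le1$, and allow the
constants to depend on $\alpha$. A partition of unity and convolution give a smooth
$\varphi_s$ with $\|\varphi-\varphi_s\|_\infty\lesssim s^\alpha$ and
$\|\varphi_s\|_{C^2}\lesssim s^{\alpha-2}$. Taking $s=\theta^{n/2}$, we get
$$\|R_n\varphi\|_{L^1(\mu)}\lesssim s^\alpha+s^{\alpha-2}\theta^n=2\theta^{n\alpha/2},$$
which proves $(ii)$.

The remaining assertions follow as in \cite{DS_decay,DS_book}. For a H\"older function
$\varphi$, the quantity
$\|R_n\varphi\|_{L^2(\mu)}^2\le2\|\varphi\|_\infty\|R_n\varphi\|_{L^1(\mu)}$ tends to $0$
exponentially fast. By density, $R_n\varphi\to0$ in $L^2(\mu)$ for every
$\varphi\in L^2(\mu)$. Thus $I_n(\psi,\varphi)\to0$ uniformly for $\psi$ in the unit
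ball of $L^2(\mu)$, which is the K-mixing property. In particular, $\mu$ is ergodic.

Finally, we use Gordin's theorem \cite{Gordin} in the following form. Let $f$ be an
ergodic transformation preserving a probability measure $\mu$, and let $\Lambda$ be the
adjoint of $\psi\mapsto\psi\circ f$ on $L^2(\mu)$. Let $\varphi\in L^2(\mu)$ be real,
with $\sum_n\|\Lambda^n\varphi\|_{L^2(\mu)}<\infty$. Then either
$\varphi=\psi\circ f-\psi$ for some $\psi\in L^2(\mu)$, or
$n^{-1/2}\sum_{j<n}\varphi\circ f^j$ converges in law to a centered Gaussian variable
of positive variance. For a H\"older function $\varphi$ with
$\langle\mu,\varphi\rangle=0$, we have $\Lambda^n\varphi=R_n\varphi$, so the series
converges and the theorem applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Z.~B\l ocki and S.~Ko\l odziej, \emph{On regularization of plurisubharmonic
functions on manifolds}, Proc. Amer. Math. Soc., 135 (2007), 2089--2093.

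\bibitem{DP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2), 159 (2004),
1247--1274.

\bibitem{DS_decay} T.-C.~Dinh and N.~Sibony, \emph{Decay of correlations and the central
limit theorem for meromorphic maps}, Comm. Pure Appl. Math., 59 (2006), 754--768.

\bibitem{DS_tm} T.-C.~Dinh and N.~Sibony, \emph{Distribution des valeurs de
transformations m\'eromorphes et applications}, Comment. Math. Helv., 81 (2006),
221--258.

\bibitem{DS_book} T.-C.~Dinh and N.~Sibony, \emph{Dynamics in several complex variables:
endomorphisms of projective spaces and polynomial-like mappings}, in Holomorphic
dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

\bibitem{DW} T.-C.~Dinh and H.~Wu, \emph{Regularity of the equilibrium measure for
meromorphic correspondences}, arXiv:2301.12786.

\bibitem{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension
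II}, in Modern methods in complex analysis, Ann. of Math. Stud. 137, Princeton Univ.
Press, 1995, 135--182.

\bibitem{Gordin} M.~I.~Gordin, \emph{The central limit theorem for stationary
processes}, Dokl. Akad. Nauk SSSR, 188 (1969), 739--741.

\bibitem{Guedj} V.~Guedj, \emph{Ergodic properties of rational mappings with large
topological degree}, Ann. of Math. (2), 161 (2005), 1589--1607.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential
operators I}, 2nd ed., Springer, 1990.

\bibitem{Parry} W.~Parry, \emph{Entropy and generators in ergodic theory}, Benjamin,
1969.

\bibitem{RS} A.~Russakovskii and B.~Shiffman, \emph{Value distribution for sequences of
rational mappings and complex dynamics}, Indiana Univ. Math. J., 46 (1997), 897--932.

\bibitem{Vu} D.-V.~Vu, \emph{Equilibrium measures of meromorphic self-maps on
non-K\"ahler manifolds}, arXiv:1901.04775.

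\end{thebibliography}

\end{document}
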